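\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\TT{\mathbb T}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CCC{\mathbb C}
\def\F{\mathcal F}
\def\Sch{\mathcal S}
\def\ZnZ{\mathbb Z/n\mathbb Z}
\DeclareMathOperator\Aut{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The Maslov index as a locally compact quadratic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas represented the Maslov index of Lagrangian subspaces $l_1,\ldots,l_n$ by a canonical quadratic space. Over finite and local fields of characteristic not 2, the Weil index of this space computes the composite of the standard intertwiners. We extend both results to every central extension of a locally compact abelian group by the circle. The only condition on the Lagrangians concerns consecutive pairs: for a second countable Heisenberg group it says that each $l_i+l_{i+1}$ is closed. We prove that this condition is necessary for the intertwiners to have measures as kernels, and that without it no invariant Maslov index exists. As an application we compute the cocycle of the Weil representation on the whole automorphism group of any locally compact Heisenberg group.
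\end{abstract}

\maketitle

\section{Introduction.}
Write $\TT$ for the unit circle and $X^*$ for the Pontryagin dual of a locally compact abelian group $X$. Isomorphisms are understood to be topological. A {\it quadratic group} is a locally compact abelian group $T$ with a continuous function $q\colon T\to\TT$ such that
$$\beta(a,b)=q(a+b)\,q(a)^{-1}q(b)^{-1}$$
is a bicharacter identifying $T$ with $T^*$. Weil \cite{We} attached to it a number $\gamma(q)\in\TT$; see \ref{sec:weil}. If $I\subset T$ is a closed subgroup on which $q=1$, then by Pontryagin duality $I^\perp/I$ is also a quadratic group.

\subsection{}
Consider $n$ Lagrangian subspaces of a symplectic space over a field of characteristic not 2. Thomas \cite{Th} lifted their Maslov index from a Witt class to an actual quadratic space, in such a way that dihedral symmetry and the chain condition become canonical isometries. Over a finite or local field he then proved directly that the standard intertwiners between the $n$ models of the Heisenberg representation compose to the inverse of the Weil index of this space \cite[Theorem 9.1]{Th}. For $n=3$ that formula goes back to Lion, Perrin and Rao; see \cite{LV}, \cite{Pe}, \cite{Ra}.

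The Heisenberg representation and the number $\gamma$ make sense for all locally compact abelian groups. This raises two questions.
\begin{itemize}
\item[(i)] Do Thomas's results hold in that generality, where one cannot divide by 2, choose complements, or expect a sum of closed subgroups to be closed?
\item[(ii)] Which configurations of Lagrangians can be allowed?
\end{itemize}

\subsection{}\label{setting}
Let $G$ be a locally compact group containing $\TT$ as a central subgroup, with $V=G/\TT$ abelian. The commutator $e(g,h)=ghg^{-1}h^{-1}$ is an alternating bicharacter of $V$. We call $G$ a {\it Heisenberg group} if $e$ identifies $V$ with $V^*$. We assume this only where we say so, and we make no countability assumption.

A {\it Lagrangian} is a subgroup $l\subset V$ with $l=l^\perp$. A {\it lift} of $l$ is the image $L$ of a continuous homomorphism $\sigma\colon l\to G$ that is a section of $G\to V$. Lifts of $l$ and $l'$ are {\it compatible} if the two sections agree on $l\cap l'$. The pair $(l,l')$ is {\it regular} if $e$ induces an isomorphism
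\begin{equation}\label{regular}
l'/(l\cap l')\longrightarrow\big(l/(l\cap l')\big)^*.
\end{equation}
In a second countable Heisenberg group, this says exactly that $l+l'$ is closed (Lemma \ref{lem:regular}).

A {\it cycle} is a family of lifts $L_i=\sigma_i(l_i)$, indexed by $\ZnZ$ with $n\geq2$, in which consecutive members are compatible. Compatibility places no restriction on the Lagrangians: any $l_1,\ldots,l_n$ can be lifted to a cycle (Lemma \ref{lem:lifts}). The cycle is {\it regular} if every pair $(l_i,l_{i+1})$ is regular.

Given a cycle, put
\begin{equation}\label{defK}
K=\Big\{a\in\bigoplus l_i\ \Big|\ \sum a_i=0\Big\},\qquad
q(a)=\sigma_n(a_n)\cdots\sigma_1(a_1)\in\TT.
\end{equation}
Let $R\subset K$ be the closure of the group of all $(c_i-c_{i-1})_{i\in\ZnZ}$ with $c_i\in l_i\cap l_{i+1}$, and let $T_{1,\ldots,n}=K/R$. The following two theorems answer question (i).

\begin{thm}\label{thm:group}
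For a regular cycle, $q$ descends to a function $q_{1,\ldots,n}$ making $T_{1,\ldots,n}$ a quadratic group. Moreover:
\begin{itemize}
\item[1.] There are canonical isometries
$$(T_{2,\ldots,n,1},q_{2,\ldots,n,1})\cong(T_{1,\ldots,n},q_{1,\ldots,n})\cong(T_{n,\ldots,1},q_{n,\ldots,1}^{-1}).$$
\item[2.] Let $2<k<n$. If $L_1,L_k$ are compatible and $(l_1,l_k)$ is regular, then there is a canonical closed subgroup $I\subset T_{1,\ldots,n}$ on which $q_{1,\ldots,n}=1$, and a canonical isometry
$$T_{1,\ldots,k}\oplus T_{1,k,\ldots,n}\cong I^\perp/I.$$
\end{itemize}
\end{thm}

Each lift $L_i$ gives an irreducible induced representation $H(L_i)$ of $G$. In a regular cycle, integration over $L_{i+1}/(L_i\cap L_{i+1})$ gives a unitary intertwiner $\F_{i+1,i}\colon H(L_i)\to H(L_{i+1})$; see section \ref{sec:inter}.

\begin{thm}\label{thm:main}
For every regular cycle,
$$\F_{n,n-1}\circ\cdots\circ\F_{2,1}\circ\F_{1,n}=\gamma(q_{1,\ldots,n})^{-1}.$$
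\end{thm}

To recover the theorem in \cite{Th}, take a symplectic space $(V,B)$, the extension $G=V\times\TT$ with cocycle $\psi(\frac12B)$, and $L_i=l_i\times\{1\}$. Theorem \ref{thm:main} also applies to all Lagrangian subspaces over local fields of characteristic 2, to all Lagrangians in finite groups of any order, and to regular cycles that mix subspaces with lattices in real, $p$-adic or adelic spaces. Nothing is required of non-consecutive pairs, or of the total sum $\sum l_i$.

\subsection{}
One would like to omit the word `regular' altogether. Our answer to question (ii) is that this is impossible.

\begin{thm}\label{thm:sharp}
Let $G$ be a Heisenberg group.
\begin{itemize}
\item[1.] Let $L,L'$ be compatible lifts of $l,l'$. The pair $(l,l')$ is regular if and only if some non-zero bounded intertwiner $H(L)\to H(L')$ takes continuous, compactly supported sections to continuous sections.
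\item[2.] Already for $V=\RR^2$, the function $\gamma(q_{1,\ldots,n})$ on regular cycles has no extension $\gamma'$ to all cycles with the following three properties: $\gamma'$ is invariant under automorphisms of $G$ fixing $\TT$ pointwise; it is preserved by rotation and inverted by reversal of a cycle; and
$$\gamma'(L_1,\ldots,L_n)=\gamma'(L_1,\ldots,L_k)\,\gamma'(L_1,L_k,\ldots,L_n)$$
whenever $L_1$ and $L_k$ are compatible.
\end{itemize}
\end{thm}

\subsection{}
Theorem \ref{thm:group} is proved in sections \ref{sec:def}--\ref{sec:chain}. The same argument works for vector spaces over an arbitrary field, and so removes the restriction on the characteristic from Thomas's construction (see \ref{sec:fields}). Theorem \ref{thm:main} is proved in section \ref{sec:proof}, and Theorem \ref{thm:sharp} in section \ref{sec:sharp}.

Section \ref{sec:appl} contains two applications. One is a continuity statement. It corresponds to the local constancy in \cite{Th}, although it concerns only the number $\gamma$ and not a Witt class. The other is a formula for the cocycle of the Weil representation, valid for every Heisenberg group and every pair of automorphisms fixing $\TT$ pointwise.

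\subsection{}
Several other cases of Theorem \ref{thm:main} are known. Weil \cite[Th\'eor\`eme 3]{We} allows an arbitrary group $V=X\oplus X^*$, but treats what amounts to three pairwise complementary Lagrangians. Kamgarpour and Thomas \cite[Proposition 5.1]{KT} treat finite abelian $p$-groups with $p$ odd. They go on to groups of higher nilpotence class, which we do not consider.

Over finite fields of characteristic 2, lifts appear as the `enhanced Lagrangians' of Gurevich and Hadani \cite{GH}. In that setting Genestier and Lysenko \cite[\S2.5]{GL} use the product of three lifts to compute the composite when one Lagrangian is transverse to the other two. They also carry Thomas's construction over to free modules over Witt vectors of length two \cite[\S5]{GL}.

The idea of a Maslov index with values in quadratic characters is not new either. Weissauer \cite{Ws} studied the Witt group of such characters. Fintzen and Kaletha \cite{FK}, through whose account we know his paper, define a triple index as a character of second degree and apply it to finite groups of odd order. We are not aware of an earlier version of Theorems \ref{thm:group} and \ref{thm:main} for general regular cycles, or of Theorem \ref{thm:sharp}.

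\subsection{}\label{sec:obstacle}
From \cite{Th} we take the groups $K$ and $R$, the observation that $q$ is an ordered product in $G$, the maps used for the chain condition, and the idea of inserting test functions between the intertwiners. Thomas then reduces to the case $\sum l_i=V$ and takes a trace. That reduction is not available here. For example, take $V=\RR^2$, $\theta$ irrational, and the Lagrangians
$$\ZZ^2,\qquad \RR\times0,\qquad \theta\ZZ\times\theta^{-1}\ZZ,\qquad \RR\times0.$$
Consecutive pairs are regular, but $\sum l_i$ is a dense proper subgroup. Without the closure in the definition of $R$, the quotient $K/R$ would be $\RR/(\ZZ+\theta\ZZ)$. In place of the trace, we compare two measures carried by $(\sum l_i)/l_n$. They have continuous densities once this group is given a finer, locally compact topology, and we evaluate the densities at $0$.

\section{The Quadratic Group.}\label{sec:def}

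\subsection{Regular Pairs.}

\begin{lemma}\label{lem:regular}
Let $l,l'$ be Lagrangians and $N=l\cap l'$. If $(l,l')$ is regular, then addition $l\oplus l'\to N^\perp$ is an open surjection. Conversely, suppose that $G$ is a Heisenberg group, that $l+l'$ is closed, and that $l\oplus l'\to l+l'$ is open. Then $(l,l')$ is regular. The openness follows from the closedness if $l$ and $l'$ are $\sigma$-compact.
\end{lemma}

\begin{proof}
Suppose the pair is regular. For $v\in N^\perp/N$ let $p(v)\in l'/N$ be the element defining the same character of $l/N$ as $v$. Then $p$ is continuous, and $v-p(v)\in l^\perp/N=l/N$. So addition $l/N\oplus l'/N\to N^\perp/N$ has a continuous inverse.

In a Heisenberg group, $N^\perp$ is the closure of $l+l'$, and $N^\perp/l\cong(l/N)^*$. The hypotheses of the converse give $l'/N\cong(l+l')/l=N^\perp/l$, which is \eqref{regular}. The last statement is the open mapping theorem.
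\end{proof}

\subsection{The Ordered Product.}
Let $l_1,\ldots,l_n$ be any Lagrangians, with sections $\sigma_i$ that for the moment need not be compatible. Put $N_i=l_i\cap l_{i+1}$ and $A=l_1\oplus\cdots\oplus l_n$. The subscripts of $l_i,L_i,\sigma_i,N_i$ are read modulo $n$. For $a\in A$ and $0\leq i\leq n$ define
$$m(a)=\sigma_n(a_n)\cdots\sigma_1(a_1)\in G,\qquad y_i(a)=a_{i+1}+\cdots+a_n\in V.$$
Thus $y_n=0$, $K=\ker y_0$, and $q=m|_K$. Reordering the factors of $m(a)m(b)$ gives
\begin{equation}\label{beta}
m(a+b)=m(a)\,m(b)\,\beta(a,b),\qquad \beta(a,b)=\prod_{i=1}^{n-1}e(y_i(b),a_i).
\end{equation}
In particular, the restriction of $\beta$ to $K$ is symmetric, and is the bicharacter associated to $q$.

For $c=(c_0,\ldots,c_n)$ with $c_i\in N_i$, let $\partial c=(c_i-c_{i-1})_{i=1}^n\in A$. Then $R$ is the closure of $\{\partial c\mid c_0=c_n\}$. Writing the $i$th factor of $m(a+\partial c)$ as $\sigma_i(c_i)\sigma_i(a_i)\sigma_i(c_{i-1})^{-1}$, we find
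\begin{equation}\label{telescope}
m(a+\partial c)=\chi(c)\,\sigma_n(c_n)\,m(a)\,\sigma_n(c_0)^{-1},
\qquad \chi(c)=\prod_{i=0}^{n-1}\sigma_{i+1}(c_i)^{-1}\sigma_i(c_i)\in\TT.
\end{equation}
The lifts form a cycle exactly when $\chi=1$. In that case \eqref{telescope} and continuity show that $q$ is invariant under $R$. So $q$ and $\beta$ descend to $T=K/R$.

\begin{lemma}\label{lem:lifts}
Any Lagrangians $l_1,\ldots,l_n$ have lifts that form a cycle.
\end{lemma}

\begin{proof}
The preimage of $l_i$ in $G$ is abelian, so the identity character of $\TT$ extends to it. The kernel of an extension is a lift. Start with arbitrary lifts. By \eqref{telescope}, $q(\partial c)=\chi(c)$ when $c_0=c_n$, so $q|_R$ is a continuous character. Extend it to a character $(\chi_1,\ldots,\chi_n)$ of $A$, and replace $\sigma_i$ by $\chi_i^{-1}\sigma_i$. For the new lifts $q|_R=1$, hence $\chi=1$.
\end{proof}

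\begin{prop}\label{prop:nondeg}
For a regular cycle, $t\mapsto\beta(\cdot,t)$ is an isomorphism $T\to T^*$.
\end{prop}

\section{Proof of Proposition \ref{prop:nondeg}; The Group of Paths.}\label{sec:paths}

Fix a regular cycle. We will use the elementary fact that a base change of an open surjection is an open surjection.

\subsection{The Group of Paths.}
Define a closed subgroup
$$P=\Big\{(x_0,\ldots,x_{n-1})\in\bigoplus_{i=0}^{n-1}l_i^*\ \Big|\ x_i=x_{i+1}\text{ on }N_i\text{ for }0\leq i\leq n-1\Big\},$$
with the convention that $x_n$ is the trivial character. It is filtered by the closed subgroups $P_j=\{x\in P\mid x_i=1\text{ for }i\geq j\}$, where $0\leq j\leq n$. Define
$$u\colon A\to P,\qquad u(a)_i=e(y_i(a),\cdot)|_{l_i}.$$
The values lie in $P$ because $y_i(a)-y_{i+1}(a)\in l_{i+1}$.

\begin{lemma}\label{lem:paths}
The map $u$ is an open surjection. For $1\leq j\leq n$, its restriction to the summand $l_j$ induces an isomorphism $l_j/N_{j-1}\to P_j/P_{j-1}$. The coset $m(a)L_n$ depends only on $u(a)$.
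\end{lemma}

\begin{proof}
Clearly $u(l_j)\subset P_j$. The coordinate $x_{j-1}$ is a continuous injection
$$P_j/P_{j-1}\to(l_{j-1}/N_{j-1})^*.$$
Its composite with $l_j\to P_j/P_{j-1}$ induces the isomorphism \eqref{regular} for the pair $(l_{j-1},l_j)$. This proves the second statement.

The map $P_{j-1}\oplus l_j\to P_j$, $(x,a)\mapsto x\,u(a)$, is the base change of $l_j\to P_j/P_{j-1}$ along $P_j\to P_j/P_{j-1}$. It is therefore an open surjection. By induction so is $l_1\oplus\cdots\oplus l_j\to P_j$, and the case $j=n$ is the first statement.

Finally, suppose that $u(b)=1$. Then $y_i(b)\in l_i^\perp=l_i$ for all $i$. For $i<n$ we also have $y_i(b)=y_{i+1}(b)+b_{i+1}\in l_{i+1}$. So $b=\partial c$ with $c_i=-y_i(b)\in N_i$ and $c_n=0$. By \eqref{telescope}, $m(a+b)\in m(a)L_n$.
\end{proof}

\subsection{Closed Paths.}\label{sec:closed}
Let $E=l_1\oplus\cdots\oplus l_{n-1}$, so that $A=E\oplus l_n$. Forgetting the last coordinate identifies $K$ with the closed subgroup $\{b\in E\mid \sum b_i\in l_n\}$. In this way we regard $R$ and $K$ as subgroups of $E$. Put
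$$S=\{x\in P\mid x_0=1\},\qquad K'=u^{-1}(S)=\{a\in A\mid y_0(a)\in l_n\}.$$
Then $K'=K\oplus l_n$ inside $E\oplus l_n$.

Regard $S$ as a subgroup of $E^*$. A character $(x_1,\ldots,x_{n-1})$ of $E$ takes the value $\prod_{i=0}^{n-1}x_i(c_i)x_{i+1}(c_i)^{-1}$ on the image of $\partial c$, where we set $x_0=x_n=1$. Hence $S$ is the annihilator of $R$. By Pontryagin duality, restriction of characters to $K$ is an open surjection
\begin{equation}\label{restrict}
S\longrightarrow T^*.
\end{equation}

For $a\in K'$ let $a^\natural=(a_1,\ldots,a_{n-1},a_n-y_0(a))$ be its projection to $K$. Then
\begin{equation}\label{natural}
m(a)=q(a^\natural)\,\sigma_n(y_0(a)),\qquad u(a)|_K=\beta(\cdot,a^\natural).
\end{equation}
The first formula is immediate. For the second, note that $y_i(a)=y_i(a^\natural)+y_0(a)$ for $i<n$. So the value of $u(a)$ on $b\in K$ is $\beta(b,a^\natural)\,e(y_0(a),b_1+\cdots+b_{n-1})$. The last factor is $1$, since both of its arguments lie in $l_n$.

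\subsection{Proof of Proposition \ref{prop:nondeg}.}
By Lemma \ref{lem:paths} and \eqref{restrict}, the composite $K'\to S\to T^*$ is an open surjection. By \eqref{natural}, it is also the composite of the continuous surjection $K'\to T$, $a\mapsto a^\natural$, with the map $T\to T^*$ defined by $\beta$. So this last map is open and surjective. If $t$ is in its kernel then, by surjectivity and the symmetry of $\beta$, every character of $T$ is trivial at $t$. Hence $t=0$. \qed

\section{Dihedral Symmetry and the Chain Condition.}\label{sec:chain}

We now finish the proof of Theorem \ref{thm:group}.

\subsection{Dihedral Symmetry.}
Rotating or reversing the cycle changes $K$ and $R$ only by relabelling the coordinates. A rotation replaces the product in \eqref{defK} by a conjugate, which is equal to it because it is central. Reversal replaces it by
$$\sigma_1(a_1)\cdots\sigma_n(a_n)=q(-a)^{-1}.$$
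So the identity and $a\mapsto-a$ give the two isometries of part 1.

\subsection{The Chain Condition.}
Let $K_1$ and $K_2$ be the groups \eqref{defK} of the regular cycles $(L_1,\ldots,L_k)$ and $(L_1,L_k,\ldots,L_n)$. View both as subgroups of $K$, and let $p\colon K_1\oplus K_2\to K$ be addition. For $a\in K_1$ and $b\in K_2$,
$$q(a+b)=\sigma_n(b_n)\cdots\sigma_k(b_k)\cdot\big[\sigma_k(a_k)\cdots\sigma_1(a_1)\big]\cdot\sigma_1(b_1)
=q_{1,\ldots,k}(a)\,q_{1,k,\ldots,n}(b),$$
since the bracket is central.

For $c\in l_1\cap l_k$ let $d(c)\in K_1$ have $-c$ in place $1$, $c$ in place $k$, and $0$ elsewhere. Let $I$ be the closure of the image of $d$ in $T$. Compatibility of $L_1$ and $L_k$ gives $q|_I=1$. By \eqref{beta},
$$\beta(d(c),v)=e(c,v_1+\cdots+v_k)\qquad(v\in K).$$
So, by Lemma \ref{lem:regular}, the preimage of $I^\perp$ in $K$ is
$$J=\{v\in K\mid v_1+\cdots+v_k\in l_1+l_k\}.$$
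The map $(a,b)\mapsto(a+b,b_1,b_k)$ identifies $K_1\oplus K_2$ with
$$\{(v,b_1,b_k)\in J\oplus l_1\oplus l_k\mid b_1+b_k=v_1+\cdots+v_k\}.$$
Thus $p\colon K_1\oplus K_2\to J$ is a base change of $l_1\oplus l_k\to l_1+l_k$, and is an open surjection.

We obtain an open surjection $K_1\oplus K_2\to I^\perp/I$ respecting the quadratic functions. Its target is non-degenerate, so its kernel is the radical of the bicharacter on $K_1\oplus K_2$. By Proposition \ref{prop:nondeg}, the quotient by this radical is $T_{1,\ldots,k}\oplus T_{1,k,\ldots,n}$. \qed

\subsection{Arbitrary Fields.}\label{sec:fields}
Let $F$ be any field and $V$ a finite dimensional $F$-vector space. Let $G$ be a central extension of $V$ by an abelian group $Z\supset F$, whose commutator is an $F$-valued, $F$-bilinear form. Read $X^*$ as the linear dual and disregard topology. Every pair of Lagrangian subspaces is then regular.

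The proof of Theorem \ref{thm:group} used duality only through its exactness and the identity $X^{**}=X$, and it did not use Lemma \ref{lem:lifts}. It therefore applies to any cycle of lifts of Lagrangian subspaces. The result is a vector space $T$ with a function $q\colon T\to Z$ whose polarization is a non-degenerate $F$-bilinear form, and both parts of the theorem hold.

Suppose that $Z=F$, that $G$ is given by a bilinear cocycle, and that the lifts are graphs of quadratic forms. Then $q$ is a quadratic form, in any characteristic. For the cocycle $\frac12B$ and the lifts $l_i\times0$, formula \eqref{beta} shows that its polarization is the form of \cite{Th}.

\section{The Intertwiners and Weil's $\gamma$.}\label{sec:inter}

The arguments of this section are the standard ones (compare \cite{LV}). We include them to show that regularity is all they need.

\subsection{Test Functions.}\label{sec:test}
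Our Fourier transform is $\hat h(x)=\int h(b)\,x(b)^{-1}db$. We use the following standard properties of the Schwartz--Bruhat space $\Sch(X)$ of a locally compact abelian group; see \cite{Br} and \cite[\S11]{We} for this space.
\begin{itemize}
\item[(a)] The Fourier transform is a bijection $\Sch(X)\to\Sch(X^*)$. Tensor products of Schwartz--Bruhat functions are Schwartz--Bruhat. The space $\Sch(X)$ contains non-negative functions, positive at the identity, with arbitrarily small support.
\item[(b)] For a closed subgroup $X'\subset X$, restriction maps $\Sch(X)$ to $\Sch(X')$, and integration over cosets maps $\Sch(X)$ to $\Sch(X/X')$. The Fourier transform exchanges these two kinds of operation (Poisson's formula).
\item[(c)] If $h\in\Sch(X)$ and $C\subset X$ is compact, then $b\mapsto\sup_{c\in C}|h(b+c)|$ is integrable over every closed subgroup.
\end{itemize}

\subsection{Weil's $\gamma$.}\label{sec:weil}
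Let $(T,q)$ be a quadratic group, with its self-dual Haar measure. By \cite[Th\'eor\`eme 2]{We} there is a number $\gamma(q)\in\TT$ such that
\begin{equation}\label{weil}
\int_T f(t)\,q(t)\,dt=\gamma(q)\int_T\hat f(\beta(\cdot,t))\,q(t)^{-1}\,dt\qquad\text{for all }f\in\Sch(T).
\end{equation}
The function $q$ need not be even.

\subsection{The Representations.}
Let $L=\sigma(l)$ be a lift. A {\it section} is a function $\phi\colon G\to\CCC$ with
$$\phi(gaz)=z^{-1}\phi(g)\qquad(a\in L,\ z\in\TT).$$
Then $|\phi|$ is a function on $V/l$, and supports are taken there. Let $C_c(L)$ be the space of continuous sections with compact support, and $H(L)$ its completion in the $L^2$ norm. The group $G$ acts by $\rho(g)\phi(g')=\phi(g^{-1}g')$.

For $b\in l$, the operator $\rho(\sigma(b))$ is multiplication by the character $e(b,\cdot)$ of $V/l$. Hence, for $h\in\Sch(l)$, the operator $\rho(h)=\int_l h(b)\rho(\sigma(b))\,db$ is given by
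\begin{equation}\label{multiplier}
\rho(h)\phi(g)=\hat h\big(e(g,\cdot)|_l\big)\,\phi(g).
\end{equation}
The characters $e(b,\cdot)$ separate the points of $V/l$, so they are dense in $(V/l)^*$. An operator commuting with $G$ therefore commutes with multiplication by all characters, and so is itself multiplication by a function. Translation invariance makes that function constant. Thus $H(L)$ is irreducible.

\subsection{The Intertwiners.}
Let $D(L)\supset C_c(L)$ consist of the continuous, square-integrable sections whose support has relatively compact image under $V/l\to l^*$.

\begin{lemma}\label{lem:inter}
Let $L,L'$ be compatible lifts of a regular pair $(l,l')$, and put $N=l\cap l'$. For $\phi\in D(L)$ the formula
$$\F_{L',L}\phi(g)=\int_{l'/N}\phi(g\,\sigma'(a))\,da$$
defines a continuous section. For a unique Haar measure $da$, the operator $\F_{L',L}$ extends to a unitary intertwiner $H(L)\to H(L')$.
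\end{lemma}

\begin{proof}
By compatibility, the integrand is a function on $l'/N$. Since $l'/N\to l^*$ is a closed embedding, its support stays in a fixed compact set when $g$ does. So $\F_{L',L}\phi$ is a continuous section for $L'$. For $b\in l$,
$$\F_{L',L}\phi(g\,\sigma(b))=\int_{l'/N}\phi(g\,\sigma'(a))\,e(a,b)\,da.$$
By \eqref{regular} and Plancherel's theorem, with $db$ dual to $da$,
$$\int_{l/N}|\F_{L',L}\phi(g\,\sigma(b))|^2\,db=\int_{l'/N}|\phi(g\,\sigma'(a))|^2\,da.$$
Lemma \ref{lem:regular} identifies $l/N$ with $N^\perp/l'$, and $l'/N$ with $N^\perp/l$. Integrating over $V/N^\perp$ therefore shows that $\F_{L',L}$ is a positive multiple of an isometry. It commutes with $\rho$, so its extension is surjective by irreducibility.
\end{proof}

We write $\F_{i+1,i}=\F_{L_{i+1},L_i}$.

\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

By irreducibility, the composite in the theorem is a scalar $\lambda\in\TT$. It suffices to show that $\lambda\gamma(q)$ is positive. We write $\doteq$ for equality up to a positive factor depending only on the choices of Haar measures. The notation of section \ref{sec:paths} remains in force.

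\subsection{Two Expressions for One Operator.}
For $1\leq i\leq n-1$ choose $h_i\in\Sch(l_i)$ with $\hat h_i$ compactly supported, and let $h=h_1\otimes\cdots\otimes h_{n-1}\in\Sch(E)$. On each of our representations, $\rho(h_i)$ denotes $\int_{l_i}h_i(b)\rho(\sigma_i(b))\,db$. Consider the operator
$$\Theta=\F_{n,n-1}\,\rho(h_{n-1})\,\F_{n-1,n-2}\cdots\rho(h_1)\,\F_{1,n}$$
on $H(L_n)$, and let $\phi\in C_c(L_n)$.

By \eqref{multiplier}, $\rho(h_i)$ takes continuous elements of $H(L_i)$ into $D(L_i)$. So Lemma \ref{lem:inter} applies at every step. It shows that $\Theta\phi$ is continuous, and that
$$\Theta\phi(1)=\int_{l_n/N_{n-1}}\!\!\cdots\int_{l_1/N_0}\ \prod_{i=1}^{n-1}\hat h_i(u(a)_i)\cdot\phi(m(a))\ da_1\cdots da_n.$$
By Lemma \ref{lem:paths} there is a continuous function $\tilde\phi$ on $P$ with $\tilde\phi(u(a))=\phi(m(a))$. On its support, the coordinate $x_0$ stays in a compact set. Writing $\hat h(x)=\prod_{i=1}^{n-1}\hat h_i(x_i)$, we see that $\hat h\tilde\phi$ has compact support in $P$. The same lemma identifies the successive integrations with integrations over the quotients $P_j/P_{j-1}$. So $\Theta\phi(1)\doteq\int_P\hat h\tilde\phi$.

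On the other hand, the $\F_{i+1,i}$ are intertwiners, so $\Theta=\lambda\,\rho(h_{n-1})\cdots\rho(h_1)$. Thus $\Theta\phi$ is also represented by the continuous section
$$g\longmapsto\lambda\int_E h(b)\,\phi(m(b,0)^{-1}g)\,db.$$
Continuous sections that agree in $H(L_n)$ agree everywhere. We conclude that
\begin{equation}\label{two}
\int_P\hat h(x)\,\tilde\phi(x)\,dx\doteq\lambda\int_E h(b)\,\phi(m(b,0)^{-1})\,db\qquad\text{for all }\phi\in C_c(L_n).
\end{equation}

\subsection{Passing to Densities.}
Let $Y=A/K'$, with the quotient topology. By Lemma \ref{lem:paths} and \ref{sec:closed},
$$P/S\cong Y\cong E/K.$$
The sum $y_0$ induces a continuous injection $Y\to V/l_n$. It need not be an embedding, but injectivity implies that the characters of $V/l_n$ have dense image in $Y^*$.

Fix $\phi\in C_c(L_n)$ with $\phi(1)=1$. Integrate the left integrand of \eqref{two} over the cosets of $S$, and the right integrand over the cosets of $K$. This gives functions $D_1$ and $D_2$ on $Y$. The function $D_1$ is continuous with compact support. Since $\phi$ is bounded and continuous, $D_2$ is integrable, and it is continuous by \ref{sec:test}(c).

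Apply \eqref{two} to $\xi\phi$, where $\xi$ is a character of $V/l_n$. The result is
$$\int_Y D_1(y)\,\xi(y)\,dy\doteq\lambda\int_Y D_2(y)\,\xi(-y)\,dy,$$
with a factor independent of $\xi$. Both sides are continuous in $\xi\in Y^*$, so the identity holds on all of $Y^*$. By Fourier uniqueness and continuity, $D_1(y)\doteq\lambda D_2(-y)$ for every $y$. In particular,
\begin{equation}\label{origin}
D_1(0)\doteq\lambda\,D_2(0).
\end{equation}

\subsection{The Densities at the Origin.}
Let $f\in\Sch(T)$ be obtained by restricting $h$ to $K$ and integrating over the cosets of $R$. For $b\in K$ we have $m(b_1,\ldots,b_{n-1},0)=\sigma_n(b_n)^{-1}q(b)$. The value of $\phi$ at the inverse of this element is $q(b)$. Hence
$$D_2(0)\doteq\int_K h(b)\,q(b)\,db\doteq\int_T f(t)\,q(t)\,dt.$$

For $x\in S$, let $t(x)\in T$ be determined by $x|_K=\beta(\cdot,t(x))$. By Proposition \ref{prop:nondeg}, it exists and is continuous in $x$. If $x=u(a)$, then \eqref{natural} shows that $t(x)$ is the class of $a^\natural$, and that $\tilde\phi(x)=q(t(x))^{-1}$. Moreover, by \ref{sec:test}(b), integrating $\hat h|_S$ over the fibres of \eqref{restrict} gives $\hat f$. Hence
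$$D_1(0)\doteq\int_S\hat h(x)\,q(t(x))^{-1}\,dx\doteq\int_T\hat f(\beta(\cdot,t))\,q(t)^{-1}\,dt.$$

Weil's formula \eqref{weil} now reads $D_2(0)\doteq\gamma(q)D_1(0)$. Together with \eqref{origin}, this gives
$$D_1(0)\doteq\lambda\,\gamma(q)\,D_1(0).$$
Choose the $\hat h_i$ non-negative, positive at the identity, and with supports so small that $q(t(x))$ has positive real part whenever $x\in S$ and $\hat h(x)\neq0$. Then $D_1(0)\neq0$, so $\lambda\gamma(q)>0$. \qed

\begin{rem}
For $n=2$ we have $T=0$, so $\F_{L,L'}=\F_{L',L}^{-1}$.
\end{rem}

\section{Continuity; The Cocycle of the Weil Representation.}\label{sec:appl}

Let $\Aut(G)$ be the group of automorphisms of $G$ that fix $\TT$ pointwise. Give it the usual topology, that of uniform convergence of $s$ and $s^{-1}$ on compact sets. For $s\in\Aut(G)$ let $s_*\colon H(L)\to H(sL)$ be the positive multiple of $\phi\mapsto\phi\circ s^{-1}$ that is unitary. From the definitions,
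$$s_*\rho(g)=\rho(sg)s_*,\qquad s_*\F_{L',L}=\F_{sL',sL}\,s_*.$$

\subsection{Continuity.}
Over a field, fixing $\dim l_i\cap l_{i+1}$ means moving the pair $(l_i,l_{i+1})$ within its orbit under the symplectic group. In this form the condition makes sense in general.

\begin{prop}
Fix a regular cycle $(L_i)$. Let $s_i\in\Aut(G)$, $i\in\ZnZ$, vary subject to $s_iL_i=s_{i-1}L_i$. Then $(s_iL_i)$ is a regular cycle, and its Weil index tends to that of $(L_i)$ as all the $s_i$ tend to the identity.
\end{prop}

\begin{proof}
The $i$th consecutive pair of the new cycle is $s_i(L_i,L_{i+1})$, so the cycle is regular. Let $U_i$ be the operator $(s_i^{-1}s_{i-1})_*$ on $H(L_i)$. The new composite of intertwiners is a scalar, conjugate and hence equal to
$$\F_{n,n-1}U_{n-1}\cdots\F_{2,1}U_1\F_{1,n}U_n.$$
If $\phi\in C_c(L_i)$ and $s\to1$ with $sL_i=L_i$, then $\phi\circ s^{-1}\to\phi$ uniformly, with supports eventually in a fixed compact set. So each $U_i$ tends strongly to $1$. Now apply Theorem \ref{thm:main}.
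\end{proof}

\subsection{Incompatible Lifts.}
For the rest of this section, $G$ is a Heisenberg group. Conjugation by $g$ multiplies a section $\sigma\colon l\to G$ by $e(g,\cdot)$, so all lifts of $l$ are conjugate. Let $r_g\colon H(L)\to H(gLg^{-1})$ be the unitary intertwiner $r_g\phi(g')=\phi(g'g)$. Then $r_gr_{g'}=r_{gg'}$, and the operators $r_g$ carry the intertwiner of a compatible regular pair to that of the conjugate pair.

Let $L,L'$ be arbitrary lifts of a regular pair. There is $g\in G$ such that $gLg^{-1}$ is compatible with $L'$. Its image in $V$ is unique modulo $(l\cap l')^\perp=l+l'$. As in \cite[\S2.5]{GL}, we insert this translation and put
$$\F^g_{L',L}=\F_{L',gLg^{-1}}\circ r_g.$$
The inverse of this operator is $\F^{g^{-1}}_{L,L'}$.

\begin{prop}\label{prop:twisted}
Let $L_1,\ldots,L_n$ be arbitrary lifts, with every $(l_i,l_{i+1})$ regular. Choose $g_i$ such that $g_iL_{i-1}g_i^{-1}$ is compatible with $L_i$. Then there exist $a_i\in L_i$ such that $z=a_ng_n\cdots a_1g_1$ lies in $\TT$. For any such choice put $k_i=a_ng_n\cdots a_{i+1}g_{i+1}$. The lifts $L_i'=k_iL_ik_i^{-1}$ form a regular cycle, and if $q'$ is its quadratic function then
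$$\F^{g_n}_{L_n,L_{n-1}}\circ\cdots\circ\F^{g_1}_{L_1,L_n}=\big(z\,\gamma(q')\big)^{-1}.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:lifts}, some conjugates $w_iL_iw_i^{-1}$ form a cycle. The images of $g_i$ and $w_i^{-1}w_{i-1}$ in $V$ then agree modulo $l_{i-1}+l_i$. Summing over $i$, we see that the image of $g_n\cdots g_1$ lies in $\sum l_i$. So the $a_i$ exist.

We have $k_n=1$, $k_0=z$, and $k_{i-1}=k_ia_ig_i$. Thus $L'_0=L_n'$, and the pair $(L'_i,L'_{i-1})$ is the conjugate of $(L_i,g_iL_{i-1}g_i^{-1})$ by $k_ia_i$. So the $L_i'$ form a cycle. Since $r_{a_i}$ is the identity on $H(L_i)$,
$$r_{k_i}\circ\F^{g_i}_{L_i,L_{i-1}}=\F_{L'_i,L'_{i-1}}\circ r_{k_{i-1}}.$$
Compose these identities, and use $r_z=z^{-1}$ and Theorem \ref{thm:main}.
\end{proof}

\subsection{The Cocycle.}

\begin{lemma}\label{lem:universal}
There is a Lagrangian $l$ such that $(l,sl)$ is regular for every $s\in\Aut(G)$.
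\end{lemma}

\begin{proof}
By the structure theorem for locally compact abelian groups, $V=X\oplus V_1$, where $X$ is a real vector space and $V_1$ has a compact open subgroup. The radical of $e|_X$ is a linear subspace, and $e$ embeds it as a closed subgroup of $V_1^*$. As $V_1^*$ also has a compact open subgroup, this radical is compact, hence zero. So $V=X\oplus X^\perp$, with $X^\perp\cong V_1$.

If $C_0\subset X^\perp$ is a compact open subgroup, so is its orthogonal in $X^\perp$. Their intersection is isotropic, and has finite index in its own orthogonal. A maximal isotropic subgroup $C\subset X^\perp$ containing it is therefore a compact open Lagrangian of $X^\perp$. Take $l=l_\infty\oplus C$, with $l_\infty$ a Lagrangian subspace of $X$.

The connected group $sl_\infty$ lies in $X\oplus C$. So $l+sl_\infty$ is the sum of $C$ and a linear subspace of $X$, and is closed. Adding the compact group $sC$ shows that $l+sl$ is closed. Since $l$ is $\sigma$-compact, Lemma \ref{lem:regular} applies.
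\end{proof}

Fix a lift $L$ of such a Lagrangian. For each $s\in\Aut(G)$ choose $g_s\in G$ making $g_s(sL)g_s^{-1}$ compatible with $L$, and put
$$W(s)=\F^{g_s}_{L,sL}\circ s_*.$$
Then $W(s)\rho(g)W(s)^{-1}=\rho(sg)$, so $W$ is the projective Weil representation of $\Aut(G)$ on $H(L)$.

\begin{cor}
For all $s,s'\in\Aut(G)$,
$$W(s)\,W(s')=\big(z\,\gamma(q')\big)^{-1}\,W(ss'),$$
where $z$ and $q'$ are given by Proposition \ref{prop:twisted} for
$$(L_1,L_2,L_3)=(ss'L,\,sL,\,L),\qquad(g_1,g_2,g_3)=(g_{ss'}^{-1},\,s(g_{s'}),\,g_s).$$
\end{cor}

\begin{proof}
Moving $s_*$ to the right gives
$$W(s)W(s')W(ss')^{-1}=\F^{g_3}_{L,sL}\circ\F^{g_2}_{sL,ss'L}\circ\F^{g_1}_{ss'L,L}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}.}\label{sec:sharp}

\subsection{Regularity is Necessary.}
One direction of part 1 is Lemma \ref{lem:inter}. For the other, let $U\colon H(L)\to H(L')$ be a non-zero bounded intertwiner taking $C_c(L)$ to continuous sections. Put $N=l\cap l'$ and $\mu(\phi)=U\phi(1)$.

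The continuous sections supported in a given compact set form a Banach space under the supremum norm. Restricting $U\phi$ to a relatively compact open neighbourhood of $1$ maps this space to a Banach space of bounded continuous functions. The graph of this map is closed, because $U$ is continuous for the $L^2$ norms. So the map is bounded, and $\mu$ is a Radon measure on $V/l$ with values in a hermitian line bundle. It is non-zero, since $U\phi(g)=\mu(\rho(g)^{-1}\phi)$, and it is invariant under $\rho(L')$.

For $c\in N$ the element $\sigma(c)=\sigma'(c)$ acts on $H(L)$ as multiplication by $e(c,\cdot)$. So $\mu$ is supported on $X=N^\perp/l$, a group whose dual is $l/N$. The total variation $|\mu|$ is invariant under translation by $l'$, whose image in $X$ is dense. Hence $|\mu|$ is a Haar measure on $X$.

Choose $\phi\in C_c(L)$ with $U\phi(1)=1$. The finite scalar measure $\phi\mu$ on $X$ is absolutely continuous, and
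$$U\phi(\sigma(b))=\int_X e(x,b)\,d(\phi\mu)(x)\qquad(b\in l).$$
By the Riemann--Lebesgue lemma, this tends to $0$ at infinity in $l/N$. Therefore the neighbourhood $\{|U\phi|>\frac12\}$ of $0$ in $V/l'$ has relatively compact preimage under the injective homomorphism $l/N\to V/l'$. It follows that this homomorphism is proper, and so is a closed embedding. Its image is dense in $N^\perp/l'=(l'/N)^*$. Thus $l/N\cong(l'/N)^*$, which is the dual of \eqref{regular}.

\subsection{The Index Does Not Extend.}
Let $V=\RR^2$, $B((x,y),(x',y'))=xy'-yx'$, and $\psi(t)=\exp(2\pi it)$. Let $G=V\times\TT$, with
$$(v,z)(v',z')=\big(v+v',\,zz'\psi(\tfrac12B(v,v'))\big).$$
Fix an irrational number $\theta$, and consider the following four lifts:
$$
\begin{aligned}
L_1&=\{((j,k),(-1)^{jk+j+k})\mid j,k\in\ZZ\},&\quad L_2&=\{((\xi,0),\psi(\xi/2))\mid\xi\in\RR\},\\
L_3&=\{((\theta t,t),1)\mid t\in\RR\},&\quad L_4&=\{((\eta,0),\psi(-\eta/2))\mid\eta\in\RR\}.
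\end{aligned}
$$
The first corresponds to the odd theta characteristic. The four lifts form a regular cycle. The lifts $L_1$ and $L_3$ are compatible, since $l_1\cap l_3=0$, although $l_1+l_3$ is not closed.

The automorphism $(v,z)\mapsto(-v,z)$ preserves $L_1$ and $L_3$, and exchanges $L_2$ with $L_4$. So an extension $\gamma'$ as in part 2 would satisfy
$$
\begin{aligned}
\gamma'(L_1,L_2,L_3,L_4)&=\gamma'(L_1,L_2,L_3)\,\gamma'(L_1,L_3,L_4)\\
&=\gamma'(L_1,L_2,L_3)\,\gamma'(L_1,L_3,L_2)=1.
\end{aligned}
$$
We show that in fact $\gamma(q_{1,2,3,4})=-1$.

An element of $K$ has components $(j,k)$, $(\xi,0)$, $(-\theta k,-k)$, $(\eta,0)$, where $\eta=\theta k-j-\xi$. The subgroup $R$ is given by $k=0$ and $\xi\in\ZZ$. So $T=\ZZ\oplus\RR/\ZZ$, with coordinates $(k,\xi)$. Multiplying out \eqref{defK} gives
$$q=(-1)^{jk+j+k}\,\psi\big(\tfrac12(k+1)(\xi-\eta)\big)=(-1)^k\,\psi\big((k+1)(\xi-\tfrac12\theta k)\big),$$
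and hence
$$\beta((k,\xi),(k',\xi'))=\psi(k\xi'+k'\xi-\theta kk').$$
Let $f$ be the indicator function of the circle $k=-1$. On that circle $q=-1$, so the left side of \eqref{weil} is $-1$. The function $\hat f(\beta(\cdot,(k,\xi)))$ vanishes unless $k=0$, where it equals $\psi(\xi)=q(0,\xi)$. So the integral on the right side of \eqref{weil} is $1$. Thus $\gamma(q)=-1$, and $\gamma'$ cannot exist. \qed

\begin{thebibliography}{GH}
\bibitem[Br]{Br} F. Bruhat. ``Distributions sur un groupe localement compact et applications \`a l'\'etude des repr\'esentations des groupes $\wp$-adiques.'' Bull. Soc. Math. France {\bf 89} (1961), 43--75.
\bibitem[FK]{FK} J. Fintzen and T. Kaletha. ``Supercuspidal representations and types via double covers and the Fourier--Weil representation.'' arXiv:2611.31396.
\bibitem[GL]{GL} A. Genestier and S. Lysenko. ``Geometric Weil representation in characteristic two.'' arXiv:0906.0698.
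\bibitem[GH]{GH} S. Gurevich and R. Hadani. ``The Weil representation in characteristic two.'' arXiv:0808.1664.
\bibitem[KT]{KT} M. Kamgarpour and T. Thomas. ``Compatible intertwiners for representations of finite nilpotent groups.'' arXiv:0909.5670.
\bibitem[LV]{LV} G. Lion and M. Vergne. {\it The Weil representation, Maslov index and Theta series.} Progress in Math. 6. Boston: Birkh\"auser, 1980.
\bibitem[Pe]{Pe} P. Perrin. ``Repr\'esentations de Schr\"odinger, indice de Maslov et groupe m\'etaplectique.'' Lecture Notes in Math. 880, 370--407. Berlin: Springer, 1981.
\bibitem[Ra]{Ra} R. Ranga Rao. ``On some explicit formulas in the theory of Weil representation.'' Pacific J. Math. {\bf 157} (1993), 335--371.
\bibitem[Th]{Th} T. Thomas. ``The Maslov index as a quadratic space.'' Math. Res. Lett. {\bf 13} (2006), 985--999. References are to the longer version, arXiv:math/0505561.
\bibitem[We]{We} A. Weil. ``Sur certains groupes d'op\'erateurs unitaires.'' Acta Math. {\bf 111} (1964), 143--211.
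\bibitem[Ws]{Ws} R. Weissauer. ``The Witt group of quadratic characters.'' Math. Scand. {\bf 59} (1986), 71--92.
\end{thebibliography}

\end{document}
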